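\documentclass[a4paper,11pt]{article}
\usepackage{mathpazo}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\kmed}{$k$-$\mathsf{median}$\xspace}
\newcommand{\kmean}{$k$-$\mathsf{means}$\xspace}
\newcommand{\minsum}{$k$-$\mathsf{minsum}$\xspace}
\newcommand{\mkc}{Max $k$-Coverage\xspace}
\newcommand{\NP}{$\mathsf{NP}$\xspace}
\newcommand{\APX}{$\mathsf{APX}$\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\Comp}{\textbf{\emph{Completeness}}:\ }
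\newcommand{\Sound}{\textbf{\emph{Soundness}}:\ }

\title{\textbf{On Simpler Proofs of Hardness for Clustering\\ Without Candidate Centers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohen-Addad, Karthik, and Lee (SODA '21) proved that \minsum clustering is hard to approximate within a factor of $1.415$. Their argument combines a random construction of set systems of large girth with the solution of a variational problem. We give a short proof that needs neither, and we also shorten their proof for continuous \kmed and \kmean. For every $\eps>0$, we show that the following are \NP-hard to approximate in the $\ell_\infty$-metric:
\begin{itemize}
\item \minsum within $3/2-\eps$, in dimension $O(\log n)$. The factor is larger than before, and the reduction is now deterministic.
\item Continuous \kmed within $2-\eps$ and continuous \kmean within $4-\eps$, already for $k=4$. These are the known factors.
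\end{itemize}
For \minsum, the only result we use without proof is the \NP-hardness of Label Cover.
\end{abstract}

\section{Introduction}

A clustering splits a finite set of points in a metric space into $k$ groups of nearby points. The \minsum objective of Sahni and Gonzalez~\cite{SG76} charges a clustering the distance between every two points that it keeps together. The continuous \kmed and \kmean objectives charge each point its distance, or squared distance, to the nearest of $k$ centers, which may be placed anywhere in the space. None of these problems comes with a list of candidate centers, so a reduction has to express everything through the positions of the points.

For \minsum, the best known polynomial time guarantee is $O(\log n)$~\cite{BFSS19}. Guruswami and Indyk~\cite{GI03} proved \APX-hardness. Cohen-Addad, Karthik, and Lee~\cite{CKL21} then obtained the explicit factor $1.415$, under randomized reductions. This remains the factor quoted in recent work~\cite{KLR25,KLR26}, and we know of no other proof of it. The same paper established the factors $2-\eps$ and $4-\eps$ for continuous \kmed and \kmean, improving on the bounds that follow from Guha and Khuller~\cite{GK99}.

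\paragraph{Technical Barriers.}
The reduction of~\cite{CKL21} to \minsum takes an instance of \mkc and puts two elements at distance $1$ if some set contains both, and at distance $2$ otherwise. The danger is that a cluster may be cheap without resembling any single set, because its close pairs come from many different sets.

In~\cite{CKL21} this is handled in three stages. First, the set system is randomly lifted to one of girth $\Omega(\log n/\log\log n)$. This involves counting and deleting short cycles, a Chernoff bound for negatively correlated variables, and a union bound over solutions. Second, clusters are separated by size, and a charging argument on forests bounds the cost of a small cluster in terms of its size and its largest clique. Third, the resulting bound is minimized over all profiles of cluster sizes. The optimal profile has four regimes, and the constant $1.415$ is evaluated numerically from the Lambert function. It is natural to ask:
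\begin{center}
\textit{Can the hardness of \minsum be proved without large girth\\ and without optimizing over cluster sizes?}
\end{center}

\subsection{Our Results}

We answer this question positively, and the simpler argument gives a stronger theorem. Table~\ref{table} compares the two proofs.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
 & \cite{CKL21} & This paper\\ \hline\hline
Set system & random lift, large girth & explicit product\\ \hline
One cluster & two size regimes, forests & one count of pairs\\ \hline
All clusters & variational problem & summation by parts\\ \hline
Reduction & randomized & deterministic\\ \hline
Factor & $1.415$ & $3/2-\eps$\\ \hline
\end{tabular}
\caption{The two proofs of hardness for \minsum.}\label{table}
\end{table}

\subsubsection{Inapproximability Results for \minsum}

Our main result implies Theorem~1.1 of~\cite{CKL21}.

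\begin{theorem}[\minsum in $\ell_\infty$-metric]\label{thm:introminsum}
Fix $\eps>0$. For an input consisting of an integer $k$ and $n$ points of $\ell_\infty^{O(\log n)}$, telling the following cases apart is \NP-hard under deterministic reductions:
\begin{itemize}
\item \Comp Some $k$-clustering has \minsum cost at most $1$.
\item \Sound Every $k$-clustering has \minsum cost at least $3/2-\eps$.
\end{itemize}
\end{theorem}

The proof rests on two observations. The first is that large girth is more than the reduction needs. It suffices that any two sets overlap in a tiny fraction of their elements, while the number of sets through an element stays fixed. We arrange this by replacing each set with $B$ copies, and each element with one copy for \emph{every} way of choosing a copy of each set that contains it. As all choices are present, soundness is preserved by Jensen's inequality, and nothing has to be sampled or deleted.

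The second observation is that the cost separates into two terms that can be bounded independently. Suppose that the sets have size $r$ and that there are $n=kr$ points, so that the cost in the completeness case is at most $nr$. When overlaps are small, every cluster $C$ contains disjoint \emph{pieces} $P$, each inside one set, that account for all but a negligible number of its close pairs. Up to small errors, a clustering therefore costs at least
\[
2\sum_{\text{clusters }C}|C|^2\;-\sum_{\text{pieces }P}|P|^2 .
\]
The first sum is at least $nr$ by Cauchy--Schwarz. For the second sum, we forget which cluster each piece came from. In the soundness case, any $j$ pieces cover at most about a $1-e^{-j/k}$ fraction of the points, and this forces the second sum to be at most about $nr/2$. The gap is thus $2-\frac12$.

Several ingredients come from earlier work. Our starting point is the hardness of \mkc due to Feige~\cite{F98}, in the form used by Feige, Lov\'asz, and Tetali~\cite{FLT04}. The $\{1,2\}$-metric is that of~\cite{CKL21}, and its embedding into $\ell_\infty$ is a result of~\cite{GI03}. Replacing sets by clouds of copies, and viewing a solution as an independent rounding, are also ideas used in~\cite{CKL21}, following~\cite{GL15,GT17}; we use the full product in place of a sparse random sample of it. Hardness of covering by sets with small intersections was studied earlier by Kumar, Arya, and Ramesh~\cite{KAR00}. The comparison of piece sizes with a geometric sequence is a majorization argument, like the one that Cardinal, Fiorini, and Joret~\cite{CFJ08} used for minimum entropy set cover. We neither use nor reprove the result of~\cite{CKL21} on coverage with large girth.

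\subsubsection{Inapproximability Results for Continuous \kmean and \kmed}

We also reprove the other clustering lower bound of~\cite{CKL21}, their Theorem~1.3.

\begin{theorem}[Informal statement of Theorem~\ref{thm:cont}]\label{thm:introcont}
Fix $\eps>0$. On $n$ points of $\ell_\infty^n$ and with $k=4$, continuous \kmed is \NP-hard to approximate within $2-\eps$, and continuous \kmean within $4-\eps$. Under the Unique Games Conjecture, the same is true with $k=2$.
\end{theorem}

Here the original proof is already short, and ours is a streamlined version of it that starts from the same hardness of coloring. We use one coordinate per vertex instead of one per oriented edge. We also replace the extraction of a matching from each cluster by the remark that an open ball of radius $2$ contains only an independent set.

\subsection{Organization of the Paper}
Section~\ref{sec:prelims} fixes notation and records two known tools. Section~\ref{sec:mkc} constructs set systems with small intersections, and Section~\ref{sec:minsum} uses them to prove Theorem~\ref{thm:introminsum}. Section~\ref{sec:cont} proves Theorem~\ref{thm:introcont}. Appendix~\ref{sec:feige} derives the form of Feige's theorem that we use from Label Cover.

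\section{Preliminaries}\label{sec:prelims}

\paragraph{Notations.}
We write $[m]=\{1,\dots,m\}$, and $\ell_\infty^m$ for $\R^m$ with the norm $\|a\|_\infty=\max_i|a_i|$. A set system is an indexed family, so two of its sets may have the same elements. For a subfamily $\calF$, we write $\cov(\calF)$ for the fraction of the universe that it covers.

\paragraph{Clustering Objectives.}
For a set $C$ of points, let $\cost(C)=\sum_{x,y\in C}\dist(x,y)$, summed over ordered pairs. (Unordered pairs would halve all costs.) A $k$-clustering is a partition of the points into $C_1,\dots,C_k$, some possibly empty, and its \minsum cost is $\sum_i\cost(C_i)$. The \kmed cost of a set of centers is the sum, over all points, of the distance to the nearest center. The \kmean cost is the sum of the squares of these distances.

\paragraph{Known Tools.}
The first tool is the hardness of \mkc. The bounds on set sizes and frequencies are features of Feige's construction. So that they can be checked, Appendix~\ref{sec:feige} proves exactly the statement below.

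\begin{theorem}[Feige~\cite{F98}; see also~\cite{FLT04}]\label{thm:feige}
For every $\eps\in(0,1)$ there are integers $s\ge1$ and $d\ge2$ with the following property. Consider inputs $(U,\calS,k_0)$ in which $|U|=k_0s$, every set of $\calS$ has exactly $s$ elements, and every element of $U$ lies in at most $d$ sets. Telling the following cases apart is \NP-hard:
\begin{itemize}
\item \Comp Some $k_0$ sets of $\calS$ partition $U$.
\item \Sound Every $\calF\subseteq\calS$ has $\cov(\calF)\le 1-e^{-|\calF|/k_0}+\eps$.
\end{itemize}
\end{theorem}

The second tool is an embedding, for which we include a deterministic proof.

\begin{lemma}[Guruswami and Indyk~\cite{GI03}]\label{lem:embed}
Consider a metric on $n\ge2$ points in which all nonzero distances are $1$ or $2$, and each point has at most $\Delta$ others at distance $1$. An isometric embedding of it into $\ell_\infty^m$, with $m\le2(\Delta^2+1)\lceil\log_2n\rceil$, can be computed in polynomial time.
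\end{lemma}
\begin{proof}
Greedily color the points with $\Delta^2+1$ colors so that no closed ball of radius $1$ contains a color twice. Give the points distinct names of $\lceil\log_2n\rceil$ bits. For each color, bit position and bit value, let $A$ be the set of points with that color and with that value in that position. If $A\neq\emptyset$, use the $1$-Lipschitz function $\dist(\cdot,A)$ as a coordinate.

Let $x\ne y$. The points strictly closer to $y$ than $x$ is lie in the ball of radius $1$ around $y$, so at most one of them has the color of $x$. If there is such a point, its name differs from that of $x$ in some bit. Hence some $A$ contains $x$ and no point closer to $y$. Its coordinate equals $0$ at $x$ and $\dist(x,y)$ at $y$.
\end{proof}

\section{Hardness of \mkc with Small Intersections}\label{sec:mkc}

In this section we shrink the intersections in Theorem~\ref{thm:feige}. The important feature of the next statement is that $d$ does not depend on $B$.

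\begin{theorem}\label{thm:mkc}
For every $\eps\in(0,1)$ there is an integer $d\ge2$ such that, for every integer $B\ge2$, there is an integer $r\ge B$ with the following property. Consider inputs $(X,\calT,k)$ in which $|X|=kr$, every set of $\calT$ has exactly $r$ elements, every element lies in at most $d$ sets, and any two sets share at most $r/B$ elements. Telling the following cases apart is \NP-hard:
\begin{itemize}
\item \Comp Some $k$ sets of $\calT$ partition $X$.
\item \Sound Every $\calF\subseteq\calT$ has $\cov(\calF)\le 1-e^{-|\calF|/k}+\eps$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $s$, $d$ and $(U,\calS,k_0)$ be as in Theorem~\ref{thm:feige}.

\paragraph{Construction.}
For each $u\in U$, give the sets $S$ that contain $u$ distinct numbers $i(u,S)\in[d]$. Let $X=U\times[B]^d$, and let $\calT$ consist of the sets
\[
T_{S,b}=\{(u,z)\in X:\ u\in S,\ z_{i(u,S)}=b\}\qquad(S\in\calS,\ b\in[B]).
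\]
Put $k=k_0B$ and $r=sB^{d-1}$. Then $|X|=kr$, every set has $r$ elements, and every element lies in at most $d$ sets. The $B$ copies of a set $S$ partition $S\times[B]^d$, and in particular are disjoint. Copies of different sets $S,S'$ share $|S\cap S'|\cdot B^{d-2}\le r/B$ elements.

\paragraph{Completeness.}
If $k_0$ sets partition $U$, then their $k_0B$ copies partition $X$.

\paragraph{Soundness.}
Fix $\calF\subseteq\calT$. Choose $b_S\in[B]$ uniformly and independently for all $S\in\calS$, and let $\calF'=\{S: T_{S,b_S}\in\calF\}$. Then $\E|\calF'|=|\calF|/B$. For a fixed $u$ and a uniform $z\in[B]^d$, the tuples $(z_{i(u,S)})_{S\ni u}$ and $(b_S)_{S\ni u}$ have the same distribution. So $\calF$ covers $(u,z)$ with the same probability that $\calF'$ covers $u$. Averaging over $u$ and applying Jensen's inequality,
\[
\cov(\calF)=\E\cov(\calF')\le \E\big[1-e^{-|\calF'|/k_0}\big]+\eps\le1-e^{-|\calF|/k}+\eps.\qedhere
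\]
\end{proof}

\section{Inapproximability of \minsum in $\ell_\infty$-metric}\label{sec:minsum}

We now prove the main theorem. To obtain Theorem~\ref{thm:introminsum} from the statement below, replace $\eps$ by $\eps/5$ and divide all coordinates by $nr$. The choice $\eps=1/60$ below already gives a factor larger than $1.415$.

\begin{theorem}[Restatement of Theorem~\ref{thm:introminsum}]\label{thm:minsum}
For every $\eps\in(0,1)$ there is an integer $r$ such that, given $k$ and $n=kr$ points of $\ell_\infty^{O(\log n)}$, telling the following cases apart is \NP-hard:
\begin{itemize}
\item \Comp Some $k$-clustering has \minsum cost at most $nr$.
\item \Sound Every $k$-clustering has \minsum cost at least $(3/2-5\eps)\,nr$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $d$ from Theorem~\ref{thm:mkc}, set $B=\lceil d^5/\eps^3\rceil$, and let $(X,\calT,k)$ be the resulting instance, with $n=|X|=kr$. Note that $r\ge B\ge2/\eps$.

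\paragraph{Construction.}
Call two distinct points of $X$ \emph{close} if some set of $\calT$ contains both. Put close points at distance $1$ and all other distinct points at distance $2$. Each point is close to at most $dr=O(1)$ others, so Lemma~\ref{lem:embed} realizes this metric in $\ell_\infty^{O(\log n)}$.

\paragraph{Completeness.}
The $k$ sets that partition $X$ form a clustering of cost $kr(r-1)\le nr$.

\paragraph{Soundness.}
Call a subset of $X$ a \emph{piece} if it is contained in some set of $\calT$. We first bound the cost of one cluster, of any size, in terms of pieces.

\begin{claim}\label{cl:cluster}
Every $C\subseteq X$ contains pairwise disjoint pieces $P_1,\dots,P_h$ such that
\[
\cost(C)\ge(2-\eps)|C|^2-2\eps r|C|-\sum_{i=1}^h|P_i|^2 .
\]
\end{claim}
\begin{proof}
Call $T\in\calT$ \emph{heavy} if $|T\cap C|\ge\eps r/d$, and \emph{light} otherwise. Let $T_1,\dots,T_h$ be the heavy sets, and let $Z$ consist of the points of $C$ that lie in two or more of them. Since $\sum_T|T\cap C|\le d|C|$ and any two sets share at most $r/B$ points,
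\[
h\le\frac{d^2|C|}{\eps r}\qquad\text{and}\qquad|Z|\le\frac{h^2}{2}\cdot\frac rB\le\frac{d^4|C|^2}{2\eps^2rB}\le\frac{\eps|C|^2}{2dr}.
\]
The pieces $P_i=(T_i\cap C)\setminus Z$ are pairwise disjoint. Every ordered close pair in $C$ is of at least one of three kinds.
\begin{enumerate}
\item Its points share a light set. There are at most $|C|\cdot d\cdot\eps r/d=\eps r|C|$ such pairs.
\item One of its points is in $Z$. There are at most $2dr|Z|\le\eps|C|^2$ such pairs.
\item Both of its points are in the same $P_i$. There are at most $\sum_i|P_i|^2$ such pairs.
\end{enumerate}
Now $\cost(C)$ equals $2|C|^2-2|C|$ minus the number of ordered close pairs in $C$. The claim follows because $2\le\eps r$.
\end{proof}

Next we bound all the pieces at once. This is where the soundness of Theorem~\ref{thm:mkc} is used.

\begin{claim}\label{cl:pieces}
Any pairwise disjoint pieces $P_1,\dots,P_m$ satisfy $\sum_i|P_i|^2\le(1/2+2\eps)\,nr$.
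\end{claim}
\begin{proof}
Let $p_i=|P_i|/n$, ordered so that $1/k\ge p_1\ge\dots\ge p_m\ge p_{m+1}:=0$, and let $q_i=e^{-(i-1)/k}-e^{-i/k}$. The first $j$ pieces are disjoint and are covered by at most $j$ sets, so
\[
p_1+\dots+p_j\le1-e^{-j/k}+\eps=q_1+\dots+q_j+\eps .
\]
Multiply this by $p_j-p_{j+1}\ge0$ and sum over $j\in[m]$ to get
\[
\sum_{i=1}^m p_i^2\le\sum_{i=1}^m p_iq_i+\eps p_1\le\frac12\sum_{i=1}^m p_i^2+\frac12\sum_{i=1}^\infty q_i^2+\frac\eps k .
\]
The last sum is a geometric series, equal to $\frac{1-e^{-1/k}}{1+e^{-1/k}}=\tanh\frac1{2k}\le\frac1{2k}$. Hence $\sum_ip_i^2\le(1/2+2\eps)/k$, and it remains to multiply by $n^2=k\cdot nr$.
\end{proof}

Finally, let $C_1,\dots,C_k$ be any clustering. By Cauchy--Schwarz, $\sum_i|C_i|^2\ge n^2/k=nr$. Apply Claim~\ref{cl:cluster} to each cluster. Pieces from different clusters are disjoint, so Claim~\ref{cl:pieces} applies to all of them together, and
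\[
\sum_{i=1}^k\cost(C_i)\ge(2-\eps)\,nr-2\eps\,nr-\Big(\frac12+2\eps\Big)nr=\Big(\frac32-5\eps\Big)nr.\qedhere
\]
\end{proof}

\section{Inapproximability of Continuous \kmean and \kmed in $\ell_\infty$-metric}\label{sec:cont}

As in~\cite{CKL21}, we start from the hardness of finding independent sets in almost colorable graphs. The case $q=4$ below is a consequence of the $2$-to-$2$ Games Theorem~\cite{KMS17,DKK18a,DKK18b,BKS19,KMS18}, and the case $q=2$ is due to Bansal and Khot~\cite{BK09}.\footnote{A proof of the Unique Games Conjecture was recently announced~\cite{O26}. It would make the statements for $q=2$ unconditional, but we do not rely on it.}

\begin{theorem}\label{thm:coloring}
Let $q=4$, or let $q=2$ and assume the Unique Games Conjecture. For every $\delta>0$, given a graph on $n$ vertices, telling the following cases apart is \NP-hard:
\begin{itemize}
\item \Comp Some $q$ independent sets together contain at least $(1-\delta)n$ vertices.
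\item \Sound Every independent set has fewer than $\delta n$ vertices.
\end{itemize}
\end{theorem}

We prove Theorem~\ref{thm:introcont} in its bicriteria form, where the soundness case allows any constant number of centers.

\begin{theorem}\label{thm:cont}
Let $q$ be as in Theorem~\ref{thm:coloring}, and fix $\eps\in(0,1)$ and an integer $t\ge q$. Given $n$ points of $\ell_\infty^n$, telling the following cases apart is \NP-hard:
\begin{itemize}
\item \Comp Some $q$ centers in $\R^n$ have \kmed cost and \kmean cost at most $(1+\eps)n$.
\item \Sound Any $t$ centers in $\R^n$ have \kmed cost at least $(2-\eps)n$ and \kmean cost at least $(4-\eps)n$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $G=(V,E)$ be the graph from Theorem~\ref{thm:coloring} with $\delta=\eps/(8t)$.

\paragraph{Construction.}
For each $v\in V$, create the point $a_v\in\R^V$ that equals $2$ at $v$, equals $-2$ at the neighbors of $v$, and equals $0$ elsewhere.

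\paragraph{Completeness.}
For each of the $q$ independent sets $I$, take the center $c_I$ that equals $1$ on $I$ and $-1$ outside $I$. If $v\in I$, then the neighbors of $v$ are outside $I$, so $\|a_v-c_I\|_\infty=1$. Every point is within distance $3$ of every center. Both costs are therefore at most $(1+8\delta)n\le(1+\eps)n$.

\paragraph{Soundness.}
If $uv\in E$, then $a_u$ and $a_v$ differ by $4$ in coordinate $v$. So the points at distance less than $2$ from any one center correspond to an independent set. Consequently, at least $(1-t\delta)n$ points are at distance at least $2$ from all $t$ centers. The two costs are at least $2(1-t\delta)n\ge(2-\eps)n$ and $4(1-t\delta)n\ge(4-\eps)n$, respectively.
\end{proof}

\appendix

\section{Hardness of \mkc from Label Cover}\label{sec:feige}

This appendix proves Theorem~\ref{thm:feige} using Feige's partition gadget. The result is not new, and the corresponding statements are cited without proof in~\cite{CKL21}.

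A Label Cover instance consists of a simple bipartite graph $(V,W,E)$, alphabets $\Sigma$ and $\Gamma$, and a map $\pi_{vw}:\Sigma\to\Gamma$ for each edge $vw$. A labeling gives each $v\in V$ a label $a_v\in\Sigma$ and each $w\in W$ a label $b_w\in\Gamma$. It satisfies the edge $vw$ if $\pi_{vw}(a_v)=b_w$. We write $N(\cdot)$ for neighborhoods. The following standard statement is the PCP theorem combined with parallel repetition of the clause--variable game for 3SAT-5.

\begin{theorem}[\cite{AS98,ALM98,R98}; see {\cite[Section~2]{F98}}]\label{thm:lc}
For every $\delta>0$ there are integers $D,D'$ and finite alphabets $\Sigma,\Gamma$ with the following property. For Label Cover instances over these alphabets, with all degrees equal to $D'$ in $V$ and to $D$ in $W$, telling the following cases apart is \NP-hard:
\begin{itemize}
\item \Comp Some labeling satisfies all edges.
\item \Sound Every labeling satisfies at most a $\delta$ fraction of the edges.
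\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:feige}]
Let $\gamma=\eps/2$, and apply Theorem~\ref{thm:lc} with $\delta=\gamma^3$.

\paragraph{Construction.}
Let $k_0=|V|$ and $U=\{(w,f): w\in W,\ f:\Gamma\to N(w)\}$. For $v\in V$ and $a\in\Sigma$, define
\[
S_{v,a}=\{(w,f)\in U:\ w\in N(v),\ f(\pi_{vw}(a))=v\}.
\]
Each set has $s=D'D^{|\Gamma|-1}$ elements. Since $|W|D=|V|D'$, we have $|U|=|W|D^{|\Gamma|}=k_0s$. Each element lies in at most $d=\max\{2,D|\Sigma|\}$ sets.

\paragraph{Completeness.}
Given a labeling that satisfies all edges, the element $(w,f)$ lies in $S_{v,a_v}$ for $v=f(b_w)$. So the $k_0$ sets $S_{v,a_v}$ cover $U$. As $|U|=k_0s$, they partition it.

\paragraph{Soundness.}
Fix $\calF$ and let $\alpha=|\calF|/k_0$. We may assume $\alpha\le1/\gamma$, since otherwise $e^{-\alpha}\le\gamma$ and the bound is trivial. Let $L_v=\{a:S_{v,a}\in\calF\}$. By regularity, the average of $|L_v|$ over the edges $vw$ is $\alpha$. Let $p_{w,b}$ be the fraction of $v\in N(w)$ for which $b\in\pi_{vw}(L_v)$, and put
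\[
\lambda_w=\sum_{b\in\Gamma}p_{w,b},\qquad\mu_w=\max_{b\in\Gamma}p_{w,b}.
\]
For a uniform $w\in W$, we then have $\E\lambda_w\le\alpha$.

An element $(w,f)$ is uncovered exactly when, for every $b\in\Gamma$, the vertex $v=f(b)$ has $b\notin\pi_{vw}(L_v)$. For a uniform $f$, these events are independent. Using $1-p\ge e^{-p}(1-p^2)$ for $p\in[0,1]$, and $\lambda e^{-\lambda}\le1$, we see that $(w,f)$ is uncovered with probability
\[
\prod_{b\in\Gamma}(1-p_{w,b})\ge e^{-\lambda_w}\Big(1-\sum_{b\in\Gamma}p_{w,b}^2\Big)\ge e^{-\lambda_w}(1-\lambda_w\mu_w)\ge e^{-\lambda_w}-\mu_w .
\]
By Jensen's inequality, $\cov(\calF)\le1-e^{-\alpha}+\E\mu_w$.

It remains to bound $\E\mu_w$. Give each $w$ a label $b_w$ that attains $\mu_w$. Give each $v$ a uniformly random label from $L_v$, or any label if $L_v$ is empty. The fraction of edges with $b_w\in\pi_{vw}(L_v)$ is $\E\mu_w$. By Markov's inequality, the fraction of edges with $|L_v|>\gamma^{-2}$ is at most $\alpha\gamma^2\le\gamma$. So the expected fraction of satisfied edges is at least $\gamma^2(\E\mu_w-\gamma)$. This is at most $\delta=\gamma^3$, and hence $\E\mu_w\le2\gamma=\eps$.
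\end{proof}

\end{document}
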